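\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oF}{\overline{F}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oL}{\overline{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title[Optimal rate in two dimensions]{Optimal rate of convergence for multiscale homogenization of convex Hamilton--Jacobi equations in two dimensions}
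\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For convex Hamilton--Jacobi equations with a slow and a fast variable, the general rate of homogenization is $\mathcal O(\sqrt\eps)$, and the rate $\mathcal O(\eps)$ has been available only in one dimension. We prove the rate $\mathcal O(\eps)$ in the plane for two large classes of Hamiltonians. They include fronts with separable speed and crystals in a slowly varying magnetic field, with coefficients that are only continuous in the fast variable and Lipschitz in the slow one. The result comes from a pathwise form of Burago's bounded distance theorem: every curve in a periodic planar metric is followed, at bounded distance and with no greater speed, by a curve in the stable norm, and conversely. Two is the largest dimension in which this holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $H(x,y,p)$ be continuous, $\Z^n$-periodic in $y$ and coercive in $p$, and let $u^\eps$ be the viscosity solution of
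\begin{equation}\label{Ce}
u^\eps_t+H\left(x,\tfrac{x}{\eps},Du^\eps\right)=0\quad\text{in }\R^n\times(0,\infty),\qquad u^\eps(\cdot,0)=u_0. \tag{C$_\eps$}
\end{equation}
The effective Hamiltonian $\oH(x,p)$ is the only constant for which the cell problem
\begin{equation}\label{CP}
H(x,y,p+Dv(y))=\oH(x,p)\quad\text{in }\T^n \tag{CP}
\end{equation}
has a viscosity solution, called a corrector. By the work of Lions, Papanicolaou and Varadhan \cite{LPV} and Evans \cite{Evans}, $u^\eps$ converges as $\eps\to0^+$ to the solution of
\begin{equation}\label{C}
u_t+\oH(x,Du)=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{C}
\end{equation}
Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $\mathcal O(\eps^{1/3})$ for Lipschitz Hamiltonians. The two-scale expansion predicts $\mathcal O(\eps)$.

For convex $H=H(y,p)$ the prediction is correct. Mitake, Tran and Yu \cite{MTY} proved it for $n=1$, and for $n=2$ when $H$ is positively homogeneous. Cooperman \cite{Coop} came within a logarithm in every dimension, and Tran and Yu \cite{TY} removed the logarithm with an argument of Burago \cite{Burago}. Their method has since been adapted to perforated domains \cite{HJMT} and to obstacle problems \cite{SY}, among other settings.

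The slow variable changes the problem. Tu \cite{Tu} proved the rate $\mathcal O(\eps)$ for a class of one-dimensional Hamiltonians $H(p)+V(x,y)$ and left higher dimensions open. Han and Jang \cite{HJ} then proved the rate $\mathcal O(\sqrt\eps)$ on bounded time intervals in every dimension, for convex Hamiltonians that are Lipschitz in $x$. The square root has a simple origin. Burago's theorem compares the oscillatory and effective costs of joining two points, but it does not say where the competing curves go. One therefore freezes the slow variable on time intervals of length $h$, at a total cost $h$, and pays $\eps$ at each of the $1/h$ junctions.

In this paper we show that in the plane the junctions need not be paid for. To our knowledge, this gives the first estimate of order $\eps$ in a dimension greater than one for general classes of Hamiltonians depending on both $x$ and $x/\eps$.

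\subsection{Main results}
We assume that:
\begin{itemize}
\item[(H1)] $H_0\in \mathrm C(\T^2\times\R^2)$ is convex and coercive in $p$;
\item[(H2)] $A:\R^2\to\R^2$ is bounded and Lipschitz.
\end{itemize}
The effective Hamiltonian of $H_0$ is denoted by $\oH_0$.

\begin{thm}\label{main}
Let $n=2$, assume {\rm(H1)--(H2)}, and let $H$ have one of the following forms.
\begin{itemize}
\item[(A)] $H(x,y,p)=\Phi\big(x,H_0(y,p+A(x))\big)$, where $H_0$ is positively homogeneous of degree one in $p$. The function $\Phi(x,r)$ is convex and nondecreasing in $r\ge0$, tends to $+\infty$ with $r$ uniformly in $x$, and is bounded and Lipschitz on $\R^2\times[0,R]$ for every $R$.
\item[(B)] $H(x,y,p)=H_0(y,p+A(x))$, where the set $\{\oH_0=\min\oH_0\}$ has nonempty interior.
\end{itemize}
If $u_0$ is bounded and Lipschitz, then
\begin{equation}\label{rate}
|u^\eps(x,t)-u(x,t)|\le C(1+t)\,\eps\qquad\text{for all }x\in\R^2,\ t\ge0,\ \eps\in(0,1),
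\end{equation}
where $C$ depends only on $H$ and $\mathrm{Lip}(u_0)$.
\end{thm}

The theorem is deduced from a statement about front propagation. A \emph{periodic metric} is a continuous function $F:\T^2\times\R^2\to[0,\infty)$ such that $F(y,\cdot)$ is convex, positively homogeneous of degree one, and positive away from the origin. It need not be symmetric. Let $\ell(\gamma)=\int F(\gamma,\dot\gamma)$, and let $d(y,z)$ be the infimum of $\ell$ over curves from $y$ to $z$ in $\R^2$. The \emph{stable norm} is the convex, positively homogeneous function $\oF(\xi)=\lim_{s\to\infty}d(0,s\xi)/s$. Fix $\Lambda\ge1$ with
\begin{equation}\label{Lambda}
F(y,\xi)\le\Lambda|\xi|,\qquad \oF(\xi)\ge\Lambda^{-1}|\xi|.
\end{equation}
All curves in this paper are absolutely continuous.

\begin{thm}\label{shadow}
There is a constant $C$, depending only on $\Lambda$, with the following properties for every $T>0$.
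\begin{itemize}
\item[(i)] For every curve $\gamma:[0,T]\to\R^2$ there is a curve $\eta:[0,T]\to\R^2$ with
\[
\sup_{[0,T]}|\gamma-\eta|\le C,\qquad \oF(\dot\eta)\le F(\gamma,\dot\gamma)\quad\text{a.e.}
\]
\item[(ii)] For every curve $\eta:[0,T]\to\R^2$ there is a curve $\gamma:[0,T]\to\R^2$ with
\[
\sup_{[0,T]}|\gamma-\eta|\le C,\qquad F(\gamma,\dot\gamma)\le \oF(\dot\eta)\quad\text{a.e.}
\]
\end{itemize}
\end{thm}

After rescaling, the trajectories of $F(x/\eps,\dot x)\le1$ and of $\oF(\dot x)\le1$ follow each other to within $C\eps$ for all time. Applied to shortest curves, the theorem gives the planar case of Burago's estimate $|d(y,z)-\oF(z-y)|\le C$. Its force is that it applies to all curves, however much they turn.

\begin{cor}\label{examples}
Let $n=2$. Let $a,W,A$ be bounded and Lipschitz with $\inf a>0$. Estimate \eqref{rate} holds for the following Hamiltonians.
\begin{itemize}
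\item[(i)] $a(x)b(y)|p|^m+W(x)$, with $m\ge1$ and $b\in\mathrm C(\T^2)$ positive.
\item[(ii)] $\frac12a(x)\sum_{i,j}g^{ij}(y)(p_i+A_i(x))(p_j+A_j(x))+W(x)$, with $g$ a continuous Riemannian metric on $\T^2$.
\item[(iii)] $\frac12|p+A(x)|^2+V(y)$, where $V\in \mathrm C(\T^2)$ has finitely many maximum points.
\end{itemize}
\end{cor}

Theorem \ref{shadow} also controls fronts that have to travel around obstacles.

\begin{cor}\label{domain}
Let $\Omega\subset\R^2$ be a bounded connected Lipschitz domain. Let $d^\eps_\Omega(x,x')$ and $\overline d_\Omega(x,x')$ be the infima of $\int F(\gamma/\eps,\dot\gamma)$ and of $\int\oF(\dot\gamma)$ over curves in $\overline\Omega$ from $x$ to $x'$. Then $|d_\Omega^\eps-\overline d_\Omega|\le C(\Lambda,\Omega)\,\eps$ on $\overline\Omega\times\overline\Omega$.
\end{cor}

Both the dimension and some structural hypothesis are needed.

\begin{prop}\label{sharp}
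\begin{itemize}
\item[(i)] For every $n\ge3$ there are a smooth positive $b$ on $\T^n$ and bounded Lipschitz functions $W,u_0$ such that, for $H=b(y)|p|-W(x)$ and all small $\eps$, we have $u^\eps(0,1)-u(0,1)\ge c\sqrt\eps$ with $c>0$.
\item[(ii)] For $n=2$ there are a convex coercive Lipschitz Hamiltonian $H(p)+V(x,y)$ and bounded Lipschitz data for which the error at a fixed point $(x,t)$ is not $\mathcal O(\eps^\theta)$ for any $\theta>1/2$.
\end{itemize}
\end{prop}

\begin{rem}
The order $\eps$ in \eqref{rate} cannot be improved. As in \cite[Proposition 4.3]{MTY}, take Corollary \ref{examples}(iii) with $A=0$, $u_0=0$ and $V(0)<\max V=0$. Then $u=0$. A curve ending at the origin either stays in a ball of radius comparable to $\eps$ on which $V(\cdot/\eps)\le-c$, or crosses it, so $u^\eps(0,1)\ge c\eps$.
\end{rem}

\begin{rem}
Theorem \ref{main} does not cover a fast potential coupled to a slow one, such as $\frac12|p|^2+a(x)b(y)$. By Proposition \ref{sharp}(ii), there is no general planar theorem for $H(p)+V(x,y)$ with Lipschitz $V$. We do not determine the optimal exponent for smooth planar Hamiltonians of this kind.
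\end{rem}

\begin{rem}
The proof of Theorem \ref{shadow} balances two effects of turning. A change of momentum from $p$ to $p'$ costs at most $C|p-p'|$, because planar correctors depend on $p$ in a Lipschitz way. Pulling a curve taut inside a tube of radius $R$ gains $R|p-p'|$ at the same turn. For large $R$, the gain pays for the cost.

Lipschitz selections of correctors are discussed in \cite{MTY,Tu} as a route to the rate $\mathcal O(\sqrt\eps)$, and \cite{MTY} gives a three-dimensional example without a continuous selection. For twist maps a Lipschitz selection was constructed by Arnaud and Zavidovique \cite{AZ}. Propositions \ref{lip} and \ref{select} are counterparts for continuous planar metrics. The confinement of minimal geodesics to strips goes back to Morse \cite{Morse} and Hedlund \cite{Hedlund}, and crossing arguments are basic to Aubry--Mather theory \cite{Bangert}. Lemma \ref{taut} is a form of the taut string duality used in statistics \cite{DK}. Case (B) uses the Maupertuis principle, and Proposition \ref{sharp}(i) uses Hedlund's disjoint tubes \cite{Hedlund}.
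\end{rem}

\subsection{Organization of the paper}
Section 2 treats front propagation and proves Theorem \ref{shadow} and Corollary \ref{domain}. Section 3 proves Theorem \ref{main}, Corollary \ref{examples} and Proposition \ref{sharp}. Three auxiliary lemmas are proved in the Appendix.

\section{Front propagation setting}

Except in the proof of Corollary \ref{domain}, the constants in this section depend only on $\Lambda$. We write $\hat k=k/|k|$, and $\overline\ell$ for the length with respect to $\oF$.

\subsection{Correctors and calibrated rays}
Let
\[
B=\{p\in\R^2: p\cdot\xi\le\oF(\xi)\text{ for all }\xi\}.
\]
This convex set lies between the discs of radii $\Lambda^{-1}$ and $\Lambda$ about the origin. A \emph{$p$-potential} is a function $w(y)=p\cdot y+v(y)$, with $v$ periodic, such that
\[
w(z)-w(y)\le d(y,z)\qquad\text{for all }y,z.
\]
Such a function is $\Lambda$-Lipschitz, and its existence forces $p\in B$. Hence $\osc v\le2\Lambda$. Conversely, for $p\in B$ the formula $w(y)=\inf_{m\in\Z^2}\{p\cdot m+d(m,y)\}$ defines a $p$-potential. The infimum is finite because $d(m,0)\ge\oF(-m)\ge-p\cdot m$ by subadditivity. Maximizing over $p\in B$ gives
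\begin{equation}\label{coarse}
d(y,z)\ge\oF(z-y)-2\Lambda\ge\Lambda^{-1}|z-y|-2\Lambda.
\end{equation}
A curve is \emph{calibrated} by $w$ if the increment of $w$ along each subarc equals the length $\ell$ of that subarc.

\begin{lem}\label{lines}
For every primitive $k\in\Z^2$ there is a curve $\Gamma:\R\to\R^2$ such that $\Gamma(s+1)=\Gamma(s)+k$, $\ell(\Gamma|_{[0,1]})=\oF(k)$, and $\osc_s\det(\hat k,\Gamma(s))\le C$.
\end{lem}

For each primitive $k$, put $\omega_k=k/\oF(k)$ and fix $p_k\in B$ with $p_k\cdot\omega_k=1$.

\begin{prop}\label{rays}
There is a $p_k$-potential $w_k(y)=p_k\cdot y+v_k(y)$, with $v_k(0)=0$, that has the following property. Every $y\in\R^2$ is the endpoint $\rho(0)$ of a curve $\rho:(-\infty,0]\to\R^2$ which is calibrated by $w_k$, has unit $F$-speed, and satisfies
\begin{equation}\label{straight}
|\rho(s)-y-s\omega_k|\le C_0\qquad\text{for all }s\le0.
\end{equation}
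\end{prop}

We call $\rho$ a \emph{$k$-ray} to $y$.

\begin{proof}
Let $w$ be any $p_k$-potential and let $\Gamma$ be given by Lemma \ref{lines}. Since $p_k\cdot k=\oF(k)$, the curve $\Gamma$ and its integer translates are calibrated by $w$. Let $G=\Gamma(\R)+\Z^2$, which is closed, and set
\[
w_k(y)=\inf_{z\in G}\{w(z)+d(z,y)\}.
\]
This is a $p_k$-potential, equal to $w$ on $G$. We normalize it by a constant at the end.

Fix $y$ and $\delta>0$. Choose a curve from a point $z\in G$ to $y$ that realizes $w_k(y)$ up to $\delta$. Since $w$ is a potential, we may start the curve at its last visit to $G$. Each translate of $\Gamma$ lies in a strip of width $C$ parallel to $k$ and separates the two sides of that strip. These strips are spaced $1/|k|\le1$ apart. So $\det(\hat k,\cdot)$ has bounded oscillation on every connected set that avoids $G$, and hence on our curve.

Extend the curve backwards along a translate of $\Gamma$ through $z$, and parametrize the result $\rho_\delta$ by $F$-length. Then for $s\le0$,
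\[
|\det(\hat k,\rho_\delta(s)-y)|\le C,\qquad w_k(y)-w_k(\rho_\delta(s))\ge|s|-\delta.
\]
A subsequence converges locally uniformly as $\delta\to0$. By lower semicontinuity of length, the limit $\rho$ is calibrated and has unit speed. Write $\rho(s)-y=\alpha(s)\omega_k+\mathcal O(1)$, with an error orthogonal to $k$. Then
\[
s=w_k(\rho(s))-w_k(y)=\alpha(s)+\mathcal O(1),
\]
which proves \eqref{straight}.
\end{proof}

\begin{prop}\label{lip}
For all primitive $k,k'$ we have $\|v_k-v_{k'}\|_{L^\infty}\le C|p_k-p_{k'}|$.
\end{prop}

\begin{proof}
We may assume that $k\ne k'$ and $|p_k-p_{k'}|<1/(2\Lambda)$. Then $p_k\cdot\hat k$ and $p_k\cdot\hat k'$ are both at least $1/(2\Lambda)$. So the angle $\theta$ between $k$ and $k'$ satisfies $\theta>0$ and $\cos(\theta/2)\ge1/(2\Lambda^2)$.

Let $y,y'$ be arbitrary. Choose $M$ with $M/(2\Lambda^2)>2C_0+1$, and translate $y'$ by an integer vector so that
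\[
\left|y'-y-M\frac{\hat k'-\hat k}{|\hat k'-\hat k|}\right|\le1.
\]
If we write $y'-y=\beta\hat k'-\alpha\hat k$, then $\alpha\sin\theta$ and $\beta\sin\theta$ differ from $M\cos(\theta/2)$ by at most $1$. Both therefore exceed $2C_0$.

Let $\rho$ be a $k$-ray to $y$ and $\rho'$ a $k'$-ray to $y'$. We claim that they meet. The map $(s,s')\mapsto\rho(s)-\rho'(s')$ differs by at most $2C_0$ from the invertible affine map
\[
(s,s')\mapsto y+s\omega_k-y'-s'\omega_{k'}.
\]
For large $S$, the affine map vanishes at an interior point of $[-S,0]^2$. Its norm is at least $\alpha\sin\theta$ on the side $s=0$, at least $\beta\sin\theta$ on the side $s'=0$, and larger than $2C_0$ on the other two sides. By the Brouwer degree, the rays have a common point $z$.

Put $\varphi=w_k-w_{k'}$. The arc of $\rho$ from $z$ to $y$ is calibrated by $w_k$, and $w_{k'}$ is a potential, so $\varphi(z)\le\varphi(y)$. In the same way $\varphi(y')\le\varphi(z)$. Hence
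\[
(v_k-v_{k'})(y')-(v_k-v_{k'})(y)\le(M+1)|p_k-p_{k'}|.
\]
The left side was not changed by the translation of $y'$. Since $v_k(0)=v_{k'}(0)=0$, the proof is complete.
\end{proof}

\begin{prop}\label{select}
There are periodic functions $v(\cdot,p)$, $p\in B$, such that $p\cdot y+v(y,p)$ is a $p$-potential, $v(0,p)=0$, and $\|v(\cdot,p)-v(\cdot,p')\|_{L^\infty}\le C_1|p-p'|$.
\end{prop}

\begin{proof}
By Proposition \ref{lip}, the assignment $p_k\mapsto v_k$ is well defined and has a Lipschitz extension to the closure $P\subset\partial B$ of $\{p_k\}$. The support function of $P$ agrees with $\oF$ in rational directions, so $B$ is the convex hull of $P$. Each component of $\partial B\setminus P$ is thus a segment with endpoints in $P$, and we interpolate linearly on it. The resulting map on $\partial B$ is bounded and Lipschitz with respect to arclength.

Finally set $v(\cdot,rp)=rv(\cdot,p)$ for $p\in\partial B$ and $0\le r\le1$. Limits and convex combinations of potentials are potentials, and $0$ is a potential. The extension is Lipschitz because the radial projection of the unit circle onto $\partial B$ and the gauge function of $B$ have Lipschitz constants controlled by $\Lambda$.
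\end{proof}

\subsection{Proof of Theorem \ref{shadow}}
We use two more lemmas. The first measures the gain from pulling a curve taut.

\begin{lem}\label{taut}
Let $y_0,\dots,y_N\in\R^2$ and $R>0$. There are points $z_0,\dots,z_N$ with $|z_j-y_j|\le R$, and $p^1,\dots,p^N\in B$ with $p^j\cdot(z_j-z_{j-1})=\oF(z_j-z_{j-1})$, such that for all $0\le a<b\le N$,
\begin{equation}\label{gain}
\sum_{j=a+1}^b\oF(z_j-z_{j-1})+R\sum_{j=a+1}^{b-1}|p^{j+1}-p^j|\le\sum_{j=a+1}^bp^j\cdot(y_j-y_{j-1})+2\Lambda R.
\end{equation}
\end{lem}

\begin{lem}\label{delay}
Suppose that a curve $\zeta$ on $[0,T]$ satisfies $\ell(\zeta|_{[s,t]})\le t-s+K$ for all $s<t$. Then there is a curve $\tilde\zeta$ with $F$-speed at most one and $|\tilde\zeta-\zeta|\le\Lambda(K+2\Lambda)$. The same holds for $\overline\ell$ and $\oF$.
\end{lem}

It suffices to prove Theorem \ref{shadow} in the following form: a curve of speed at most one is followed by a curve of speed at most one in the other metric. Indeed, any curve is the composition of a unit speed curve with its length function, and we compose the following curve with the same function. By adding a constant piece we may assume that $T=N$ is an integer.

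\begin{proof}[Proof of Theorem \ref{shadow}(i)]
Apply Lemma \ref{taut} with $y_j=\gamma(j)$ and $R=C_1$. Since $d(y_{j-1},y_j)\le1$,
\[
p^j\cdot(y_j-y_{j-1})+v(y_j,p^j)-v(y_{j-1},p^j)\le1.
\]
Summing by parts and using Proposition \ref{select}, we obtain
\[
\sum_{j=a+1}^bp^j\cdot(y_j-y_{j-1})\le b-a+4\Lambda+C_1\sum_{j=a+1}^{b-1}|p^{j+1}-p^j|.
\]
The last term cancels against the gain in \eqref{gain}. So the piecewise affine curve $z$ with $z(j)=z_j$ satisfies $\overline\ell(z|_{[s,t]})\le t-s+C$ for all $s<t$. By \eqref{coarse} it stays within a bounded distance of $\gamma$. Lemma \ref{delay} gives $\eta$.
\end{proof}

For the converse we follow a polygon by a chain of rays, at a cost proportional to the variation of its momentum.

\begin{prop}\label{follow}
Let $z:[0,S]\to\R^2$ be piecewise affine with $\oF(\dot z)=1$. Let $p:[0,S]\to B$ be constant on each affine piece, with $p\cdot\dot z=1$. There is a curve $\gamma:[0,S]\to\R^2$ with $|\gamma-z|\le C$ and
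\begin{equation}\label{followest}
\ell(\gamma|_{[s,t]})\le t-s+C_2\Var(p;(s,t))+C\qquad\text{for all }s<t.
\end{equation}
\end{prop}

\begin{proof}
Put $K=C_0+1$, and let $D\ge4\Lambda^2(K+1)$ be a constant to be fixed in Step 2.

\smallskip
\noindent\emph{Step 1. Construction.}
For an interval $I$ let $\dev I=\min_{\xi\in\R^2}\int_I|\dot z-\xi|$. This is continuous and monotone in $I$, and at most $\Lambda|I|$. Let $s_0=S$. While $s_i>0$, let $s_{i+1}$ be the smallest $s\ge0$ with $\dev[s,s_i]\le D$, and put $I_i=[s_{i+1},s_i]$. We call $I_i$ \emph{full} if $s_{i+1}>0$. A full interval has $\dev I_i=D$ and $|I_i|\ge D/\Lambda$, so the process terminates. On each $I_i$, the curve $z$ is within $2D$ of the affine function with the same endpoint values.

Let $x_0=z(S)$. Given $x_i$ with $|x_i-z(s_i)|\le K$, choose a primitive $k_i$ and $\tau_i\ge0$ such that
\[
|x_i-\tau_i\omega_{k_i}-z(s_{i+1})|\le1.
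\]
Let $\rho_i$ be a $k_i$-ray to $x_i$. Define
\[
x_{i+1}=\rho_i(-\tau_i),\qquad \gamma(s)=\rho_i\big(-\tau_i(s_i-s)/|I_i|\big)\quad\text{for }s\in I_i.
\]
By \eqref{straight}, $|x_{i+1}-z(s_{i+1})|\le K$ and $|\gamma-z|\le C_0+K+2D$. With $\Delta_i=z(s_i)-z(s_{i+1})$ we have
\begin{equation}\label{tau}
|\tau_i\omega_{k_i}-\Delta_i|\le K+1,\qquad \tau_i\le|I_i|+\Lambda(K+1).
\end{equation}

\smallskip
\noindent\emph{Step 2. The momenta of the rays.}
Write $q_i=p_{k_i}$, and let $\delta_i$ be the diameter of the set of values of $p$ on the pieces of $z$ inside $I_i$. We claim that, if $I_i$ is full, then
\begin{equation}\label{claim}
|q_i-p(s)|\le C\delta_i\qquad\text{for a.e. }s\in I_i.
\end{equation}
We drop the index $i$ and write $\omega=\omega_{k_i}$. The claim is trivial if $\delta\ge1/(2\Lambda)$. Otherwise let $\bar p$ be one of the values of $p$ on $I$. Then $\bar p\cdot\dot z\ge\frac12$ on $I$. Since $|I|\ge4\Lambda(K+1)$, \eqref{tau} gives $\tau\,\bar p\cdot\omega\ge|I|/4$ and $\tau\le5|I|/4$. Hence $\frac15\le\bar p\cdot\omega\le1$.

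Let $\nu$ be a unit vector orthogonal to $\bar p$. Every vector can be written as
\[
\xi=\alpha(\xi)\omega+\beta(\xi)\nu,\qquad |\alpha(\xi)|+|\beta(\xi)|\le C|\xi|.
\]
If $\xi$ is a velocity of $z$ on $I$, then $\alpha(\xi)\ge\frac12$. From $\oF(\xi)=\oF(\omega)=1$ we get $|1-\alpha(\xi)|\le\Lambda|\beta(\xi)|$, so $|\xi-\omega|\le C|\beta(\xi)|$. If $\beta(\dot z)$ did not change sign on $I$, we would have
\[
D\le\int_I|\dot z-\omega|\le C|\beta(\Delta)|=C|\beta(\Delta-\tau\omega)|\le C(K+1).
\]
The constant on the right does not depend on $D$. We fix $D$ so large that this is impossible.

There are thus velocities $\xi^\pm$ on $I$ with $\pm\beta(\xi^\pm)>0$. Let $p^\pm$ be their momenta and put $r^\pm=q-p^\pm$. Since $q\cdot\omega=p^\pm\cdot\xi^\pm=1$ and $q,p^\pm\in B$, we have $r^\pm\cdot\omega\ge0\ge r^\pm\cdot\xi^\pm$. That is,
\[
0\le\alpha(\xi^\pm)\,r^\pm\cdot\omega\le-\beta(\xi^\pm)\,r^\pm\cdot\nu.
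\]
In particular $r^+\cdot\nu\le0\le r^-\cdot\nu$. As $|r^+-r^-|\le\delta$, we obtain $|r^+\cdot\nu|\le\delta$, and then $0\le r^+\cdot\omega\le C\delta$. Therefore $|r^+|\le C\delta$, which proves \eqref{claim}.

\smallskip
\noindent\emph{Step 3. The length.}
Let $g_{i,j}=q_i\cdot(x_j-z(s_j))+v_{k_i}(x_j)$. These numbers are bounded, and $|g_{i+1,j}-g_{i,j}|\le C|q_{i+1}-q_i|$ by Proposition \ref{lip}. By calibration,
\[
\tau_i=q_i\cdot\Delta_i+g_{i,i}-g_{i,i+1}\le|I_i|+g_{i,i}-g_{i,i+1}.
\]
For consecutive full intervals $I_a,\dots,I_b$ this gives
\[
\sum_{i=a}^b\tau_i\le\sum_{i=a}^b|I_i|+C+C\sum_{i=a}^{b-1}|q_{i+1}-q_i|.
\]
By \eqref{claim}, $|q_{i+1}-q_i|\le C\Var(p;(s_{i+2},s_i))$. This proves \eqref{followest} on unions of full intervals. A general interval is such a union together with at most two intervals $J$, each contained in a single $I_i$. For these, \eqref{tau} gives $\ell(\gamma|_J)=\tau_i|J|/|I_i|\le|J|+C$.
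\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}(ii)]
Apply Lemma \ref{taut} with $y_j=\eta(j)$ and $R=C_2$. Each term $p^j\cdot(y_j-y_{j-1})$ is at most one. Let $S(t)$ be the piecewise affine function with $S(j)=\sum_{i\le j}\oF(z_i-z_{i-1})$. If $S(N)=0$, a constant curve will do. Otherwise parametrize the polygon $z_0,\dots,z_N$ by $\oF$-length, give its nondegenerate edges the momenta $p^j$, and let $\gamma_0$ be the curve from Proposition \ref{follow}. Then $\zeta=\gamma_0\circ S$ stays within a bounded distance of $\eta$. For integers $a<b$, \eqref{followest} and \eqref{gain} give
\[
\ell(\zeta|_{[a,b]})\le S(b)-S(a)+C_2\sum_{j=a+1}^{b-1}|p^{j+1}-p^j|+C\le b-a+C.
\]
The same bound follows for all $a<b$ with a larger constant. Lemma \ref{delay} gives $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{domain}]
Since $\Omega$ is Lipschitz, both distances are at most $C|x-x'|$, so we may take $\eps$ small. There are also a bounded Lipschitz vector field $X$ and $c>0$ such that, for small $\delta$, the map $\pi_\delta=\mathrm{id}+\delta X$ sends the $c\delta$-neighborhood of $\Omega$ into $\{x:\dist(x,\R^2\setminus\Omega)\ge c\delta\}$. This map multiplies $\oF$-lengths by at most $1+C\delta$. Take $\delta$ to be a sufficiently large multiple of $\eps$.

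Given an almost optimal curve for $d^\eps_\Omega$, follow it using Theorem \ref{shadow}(i) at scale $\eps$, and then apply $\pi_\delta$. Given an almost optimal curve for $\overline d_\Omega$, first apply $\pi_\delta$ and then follow it using Theorem \ref{shadow}(ii). In both cases the new curve lies in $\overline\Omega$, its length has increased by at most $C\eps$, and its endpoints have moved by at most $C\eps$. We reconnect the endpoints at a cost $C\eps$.
\end{proof}

\section{General convex Hamiltonians setting}

\subsection{Setting and simplifications}
We use the standard facts on convex Hamilton--Jacobi equations collected in \cite{Tran}. Constants may now depend on $H$ and $\mathrm{Lip}(u_0)$. By comparison and coercivity, $u^\eps$ and $u$ are Lipschitz in $(x,t)$ with a constant $M$ independent of $\eps$. So \eqref{rate} holds for $t\le\eps$, and we assume $t\ge\eps$.

The same bound lets us modify $H$ for large $|p|$ without changing $u^\eps$ or $u$. In each case below we arrange that $H$ grows quadratically. If $L$ is its Legendre transform in $p$, then
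\begin{equation}\label{control}
u^\eps(x,t)=\inf_{\gamma(t)=x}\left\{u_0(\gamma(0))+\int_0^tL\left(\gamma,\tfrac{\gamma}{\eps},\dot\gamma\right)ds\right\},
\end{equation}
and $u$ is given by the same formula with the Legendre transform $\oL$ of $\oH$. In either formula, comparison with the constant curve shows that a curve which is optimal up to $\eps$ satisfies
\begin{equation}\label{apriori}
\int_0^t|\dot\gamma|^2\,ds\le Ct,\qquad \len\gamma\le Ct,
\end{equation}
where $\len$ denotes Euclidean length.

Suppose that two curves $\gamma,\eta$ have parametrizations with $|\gamma-\eta|\le\delta$. Then
\begin{equation}\label{magnetic}
\left|\int A(\gamma)\cdot d\gamma-\int A(\eta)\cdot d\eta\right|\le C\delta\,(1+\len\gamma+\len\eta).
\end{equation}
To see this, write the difference as $\int(A(\gamma)-A(\eta))\cdot d\gamma+\int A(\eta)\cdot d(\gamma-\eta)$ and integrate the second term by parts.

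Finally, recall that $\oH_0(p)\le E$ if and only if $H_0(y,p+Dv)\le E$ holds almost everywhere for some periodic Lipschitz $v$. Also, a Lipschitz function $w$ satisfies $w(z)-w(y)\le d(y,z)$ for all $y,z$ if and only if $Dw(y)\cdot\xi\le F(y,\xi)$ for almost every $y$ and all $\xi$. These facts identify the sets $B$ for the metrics below.

\subsection{Proof of Theorem \ref{main} in case (A)}
Let
\[
F(y,\xi)=\max\{p\cdot\xi:H_0(y,p)\le1\}.
\]
This is a periodic metric with $B=\{\oH_0\le1\}$. A corrector for $H_0$ is also a corrector for $H$, so $\oH(x,p)=\Phi(x,\oH_0(p+A(x)))$.

Take $r_0$ large, let $K$ be a Lipschitz constant of $\Phi$ on $\R^2\times[0,r_0]$, and replace $\Phi$ by
\[
\Phi(x,\min\{r,r_0\})+K(r-r_0)_++(r-r_0)_+^2.
\]
Then $\Phi^*(x,s)=\sup_{r\ge0}\{rs-\Phi(x,r)\}$ is nondecreasing in $s$ and $K$-Lipschitz in $x$. Moreover,
\[
L(x,y,\xi)=\Phi^*(x,F(y,\xi))-A(x)\cdot\xi,\qquad \oL(x,\xi)=\Phi^*(x,\oF(\xi))-A(x)\cdot\xi.
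\]

Let $\gamma$ be optimal up to $\eps$ in \eqref{control}. Theorem \ref{shadow}(i), applied to $\gamma/\eps$, gives a curve $\eta$ on $[0,t]$ with
\[
|\eta-\gamma|\le C\eps,\qquad \oF(\dot\eta)\le F(\gamma/\eps,\dot\gamma).
\]
In particular $\len\eta\le Ct$. By \eqref{magnetic} and the two properties of $\Phi^*$,
\[
\int_0^t\oL(\eta,\dot\eta)\,ds\le\int_0^tL(\gamma,\gamma/\eps,\dot\gamma)\,ds+C(1+t)\eps.
\]
Since $u$ and $u_0$ are Lipschitz,
\[
u(x,t)\le u(\eta(t),t)+C\eps\le u^\eps(x,t)+C(1+t)\eps.
\]
The reverse inequality follows in the same way from Theorem \ref{shadow}(ii) and the Lipschitz bound on $u^\eps$. \qed

\subsection{Proof of Theorem \ref{main} in case (B)}
We add a constant to $H_0$, and absorb a translation of $p$ into $A$, so that $\oH_0\ge0$ and $\oH_0=0$ on a closed disc of radius $r>0$ about the origin. As in \cite[Section 2.1]{MTY}, we may assume that $H_0-\frac12|p|^2$ is bounded. Let $L_0,\oL_0$ be the Legendre transforms of $H_0,\oH_0$. The Lagrangians of \eqref{Ce} and \eqref{C} are $L_0-A\cdot\xi$ and $\oL_0-A\cdot\xi$.

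We prove the two inequalities in \eqref{rate} together. Let $(\mathcal H,\mathcal H')$ be either $(H_0,\oH_0)$ or $(\oH_0,H_0)$. Let $(\mathcal L,\mathcal L')$ be the corresponding pair among $L_0,\oL_0$, and $(U,U')$ the corresponding pair among $u^\eps,u$. For $E>0$ put
\[
\sigma_E(y,\xi)=\max\{p\cdot\xi:\mathcal H(y,p)\le E\},
\]
and define $\sigma_E'$ from $\mathcal H'$ in the same way. Since $\min_p\mathcal H(y,p)\le0<E$, convex duality gives
\begin{equation}\label{dual}
\sigma_E(y,\xi)=\inf_{\theta>0}\theta\big(\mathcal L(y,\xi/\theta)+E\big),
\end{equation}
and likewise for $\sigma'_E$. Fix $E_1\ge\max\{M,1\}$ so large that $\mathcal L'(y,\xi)+E_1\ge|\xi|$.

Let $T=t/\eps\ge1$. Choose a curve $\gamma:[0,T]\to\R^2$ such that $s\mapsto\eps\gamma(s/\eps)$ is optimal up to $\eps$ for $U(x,t)$. By \eqref{apriori}, both $\len\gamma$ and $S=\int_0^T\mathcal L(\gamma,\dot\gamma)$ are at most $CT$. Our aim is to find a curve $\zeta:[0,T']\to\R^2$ which, after reparametrization of both curves, is within a bounded distance of $\gamma$, and which satisfies
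\begin{equation}\label{aim}
\int_0^{T'}\mathcal L'(\zeta,\dot\zeta)+E_1|T'-T|\le S+C.
\end{equation}

\smallskip
\noindent\emph{Step 1. Following at a fixed energy.}
Let $0<E\le E_1$. Mollifying a corrector for $p=0$ gives $\phi_E\in\mathrm C^1(\T^2)$ with $H_0(y,D\phi_E)<E$ and $|D\phi_E|\le C$. Then
\[
F_E(y,\xi)=\max\{p\cdot\xi:H_0(y,p)\le E\}-D\phi_E(y)\cdot\xi
\]
is a periodic metric with $B=\{\oH_0\le E\}$. Its stable norm is therefore at least $r|\xi|$. So \eqref{Lambda} holds with $\Lambda$ independent of $E$, although the pointwise lower bound for $F_E$ may degenerate as $E\to0$.

The term $D\phi_E\cdot\xi$ changes the length of any arc by a bounded amount. Theorem \ref{shadow} and an approximation in $W^{1,1}$ thus give a piecewise affine curve $\eta_E$ on $[0,T]$ with $|\eta_E-\gamma|\le C$ and
\[
\int_I\sigma'_E(\eta_E,\dot\eta_E)\le\int_I\sigma_E(\gamma,\dot\gamma)+C\le\int_I\big(\mathcal L(\gamma,\dot\gamma)+E\big)+C
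\]
for every interval $I\subset[0,T]$.

By \eqref{dual} and continuity, there is a positive piecewise constant function $\theta(s)$ such that
\[
\theta\big(\mathcal L'(\eta_E,\dot\eta_E/\theta)+E\big)\le\sigma'_E(\eta_E,\dot\eta_E)+1/T.
\]
Put $\tau_E(s)=\int_0^s\theta$ and $\zeta_E=\eta_E\circ\tau_E^{-1}$. Then for every $I$,
\begin{equation}\label{clock}
\int_{\tau_E(I)}\mathcal L'(\zeta_E,\dot\zeta_E)\le\int_I\mathcal L(\gamma,\dot\gamma)+E\big(|I|-|\tau_E(I)|\big)+C.
\end{equation}

\smallskip
\noindent\emph{Step 2. Waiting.}
For every $y$ and every duration, there is a curve of that duration which ends at $y$, stays within a bounded distance of $y$, and has $\mathcal L'$-action at most $C$. If $\mathcal L'=\oL_0$, take the constant curve.

If $\mathcal L'=L_0$, a corrector for $p=0$ is a bounded stationary solution of $w_t+H_0(y,Dw)=0$. Its control formula gives a curve ending at $y$ with action at most $C$. The correctors for $|p|\le r$ show that an arc with displacement $\Delta$ has action at least $r|\Delta|-C$. Splitting our curve at any time into two arcs, we see that it stays within a bounded distance of $y$.

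\smallskip
\noindent\emph{Step 3. Matching the time.}
There are three cases.

If $\tau_{E_1}(T)\ge T$, then $\zeta=\zeta_{E_1}$ satisfies \eqref{aim} by \eqref{clock}.

If $\tau_E(T)<T$ for $E=1/T$, then $\zeta_E$ has action at most $S+C$. We precede it by a waiting curve of duration $T-\tau_E(T)$ and obtain \eqref{aim} with $T'=T$.

In the remaining case, subdivide $[1/T,E_1]$ into steps of length at most $1/T$. We find $E',E''$ with $|E'-E''|\le1/T$ and $\tau_{E'}(T)\ge T>\tau_{E''}(T)$. By the intermediate value theorem there is $s\in[0,T]$ with
\[
\tau_{E'}(s)+\tau_{E''}(T)-\tau_{E''}(s)=T.
\]
Let $\zeta$ follow $\zeta_{E'}$ up to $\eta_{E'}(s)$, move straight to $\eta_{E''}(s)$ in unit time, and then follow $\zeta_{E''}$. Here $T'=T+1$, and \eqref{clock} bounds the action by
\[
S+(E'-E'')\big(s-\tau_{E'}(s)\big)+C\le S+1+C.
\]
This proves \eqref{aim}. In the last two cases, $\zeta$ is close to $\gamma$ if we let $\gamma$ pause during the inserted piece.

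\smallskip
\noindent\emph{Step 4. Conclusion.}
By \eqref{aim} and the choice of $E_1$, we have $\len\zeta\le S+E_1T+C\le CT$. We use the Lipschitz bound on $U'$, then the control formula with the curve $\eps\zeta(\cdot/\eps)$, and then \eqref{magnetic} and \eqref{aim}:
\begin{align*}
U'(x,t)&\le U'(\eps\zeta(T'),\eps T')+M\eps|T'-T|+C\eps\\
&\le u_0(\eps\gamma(0))+\eps S-\int A(\eps\gamma)\cdot d(\eps\gamma)+C(1+t)\eps\\
&\le U(x,t)+C(1+t)\eps.
\end{align*}
The proof of Theorem \ref{main} is complete. \qed

\begin{proof}[Proof of Corollary \ref{examples}]
Examples (i) and (ii) are of type (A), with $H_0=b^{1/m}|p|$ and $H_0=(\sum g^{ij}p_ip_j)^{1/2}$ respectively.

For (iii) we check that $\oH_0$ is flat near the origin, a phenomenon studied in \cite{Concordel}. We always have $\oH_0\ge\max V$. Choose a smooth periodic $\psi:\R^2\to\R^2$ with $D\psi=-I$ near the maximum points of $V$, and let $v=p\cdot\psi$. Then $p+Dv$ vanishes near those points and is $\mathcal O(|p|)$ elsewhere. So $\frac12|p+Dv|^2+V\le\max V$ for small $p$, and (B) holds.
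\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{proof}[Proof of Proposition \ref{sharp}(i)]
Let
\[
Z_1=\{y:y_2\in\Z,\ y_3\in\Z\},\qquad Z_2=\{y:y_1\in\Z,\ y_3\in\Z+\tfrac12\},
\]
and let $U_i$ be the closed $\frac18$-neighborhood of $Z_i$. We call the components of $U_1\cup U_2$ tubes. Distinct tubes are at distance at least $\frac14$.

Choose a smooth function $w$, with $w-y_1-y_2$ periodic, such that $Dw=e_i$ on $U_i$. Choose a smooth periodic $\beta\ge1$ with $\beta=1$ on $Z_1\cup Z_2$ and $\beta\ge|Dw|+1$ outside the tubes. Set $b=1/\beta$ and $W=\min\{|x_1-x_2|,1\}$, and let $u_0=x_1+x_2$ on the unit ball. Then
\[
u^\eps(0,1)=\inf\left\{u_0(\gamma(0))+\int_0^1W(\gamma)\ :\ \gamma(1)=0,\ \beta(\gamma/\eps)|\dot\gamma|\le1\right\}.
\]
The stable norm of $\beta|\xi|$ is at most one at $e_1$ and at $e_2$, hence at $(e_1+e_2)/2$. Moving with this velocity gives $u(0,1)\le-1$.

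For an admissible $\gamma$ and an interval $I$, let $X(I)$ be $|I|$ minus the increment of $\eps w(\gamma/\eps)$ over $I$. This quantity is additive, and it is at least the length of the part of $\gamma|_I$ outside the rescaled tubes. Also $u_0(\gamma(0))\ge-1+X([0,1])-C\eps$.

Divide $[0,1]$ into $\lfloor\eps^{-1/2}\rfloor$ equal intervals, of length $h\ge\sqrt\eps$. Suppose that one of them, $I$, has $X(I)<\eps/8$. Then $\gamma|_I$ meets at most one tube, and one of $\gamma_1,\gamma_2$ varies by at most $\eps$ on $I$. On the other hand, $\gamma_1+\gamma_2=s+\mathrm{const}+\mathcal O(\eps)$ on $I$. Hence $\gamma_1-\gamma_2=\pm s+\mathrm{const}+\mathcal O(\eps)$, and for small $\eps$,
\[
\int_IW(\gamma)\ge h^2/4-C\eps h\ge\eps/8.
\]
So each interval contributes at least $\eps/8$ to $X+\int W$. This gives $u^\eps(0,1)\ge-1+c\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}(ii)]
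For $j\ge1$ let $h_j=2^{-j^2}$. Set $f(s)=h_j\sin(2\pi s/h_j)$ on $[2^{-j},2^{1-j}]$, and $f=0$ elsewhere. This function is Lipschitz. Let
\[
Q(x,y)=|f(x_1)|+f(x_1)\cos2\pi y_2\ge0,\qquad H=\max\{|p_1|,|p_2|\}-Q(x,y),
\]
and let $u_0=x_1$ for $|x|\le2$. The cell problem depends only on $y_2$, and $\min_yQ(x,y)=0$, so $\oH(x,p)\ge|p_1|$. Moving with velocity $e_1$ gives $u(e_1,1)\le0$. On the other hand,
\[
u^\eps(e_1,1)=\inf\left\{\int_0^1\big(1-\dot\gamma_1+Q(\gamma,\gamma/\eps)\big)\ :\ \gamma(1)=e_1,\ |\dot\gamma_1|+|\dot\gamma_2|\le1\right\}.
\]

Take $\eps=h_j^2$ and a curve of cost less than $2^{-j}$. Then $\gamma_1$ crosses all the $2^{-j}/h_j$ periods of $f$ in $[2^{-j},2^{1-j}]$, during disjoint time intervals. Consider one crossing. If $\int|\dot\gamma_2|\ge\eps/4$ during it, then it costs at least $\eps/4$, since $1-\dot\gamma_1\ge|\dot\gamma_2|$. Otherwise $\cos(2\pi\gamma_2/\eps)$ stays above $-1/\sqrt2$ or stays below $1/\sqrt2$. Then $Q\ge(1-1/\sqrt2)|f|$ on one half of the period, and the crossing costs at least $ch_j^2=c\eps$. In total,
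\[
u^\eps(e_1,1)\ge c\,2^{-j}h_j=c\,\eps^{\frac12+\frac1{2j}},
\]
which proves the claim.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lines}]
Let $\delta\in(0,1)$. For large $N$ there is a closed curve on $\T^2$ of class $Nk$ and length less than $N(\oF(k)+\delta)$. Since $F$ is continuous, we may take it to be a polygon in general position. At each double point, reconnect the incoming part of each strand to the outgoing part of the other inside a very small disc. We obtain finitely many disjoint simple closed polygons, with total class $Nk$ and total length less than $N(\oF(k)+\delta)$.

The nonzero classes of disjoint simple closed curves on the torus are primitive and agree up to sign. They are therefore $\pm k$, and at least $N$ of them equal $k$. So there is a simple closed polygon $\sigma$ of class $k$ with
\[
\ell(\sigma)\le\oF(k)+\delta\le2\Lambda|k|.
\]

The lifts of $\sigma$ are disjoint proper lines $\sigma_j$, $j\in\Z$, indexed so that $\sigma_0+m=\sigma_{\det(k,m)}$ for $m\in\Z^2$. Each of them separates the plane. Comparing the suprema and infima of $\det(k,\cdot)$ on these lines shows that $\sigma_i$ separates the lines of smaller index from those of larger index.

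Take $y,y'\in\sigma_0$. Choose $m\in\Z^2$ with $|y'-y-m|\le1$, and let $j=\det(k,m)$. The segment from $y'\in\sigma_0$ to $y+m\in\sigma_j$ meets every $\sigma_i$ with $i$ between $0$ and $j$. By \eqref{coarse}, each of these lines has $F$-length at least one inside the disc of radius $R=1+3\Lambda^2$ about $y'$. The total $F$-length of all lifts in this disc is at most $(2R+1)^2\ell(\sigma)$. Hence $|j|\le C|k|$, and
\[
|\det(\hat k,y'-y)|\le1+|j|/|k|\le C.
\]

Now parametrize a lift that starts in $[0,1]^2$ with constant speed and period one, and let $\delta\to0$. By compactness and lower semicontinuity of length, we obtain a periodic curve $\Gamma$ with the same bound on its width and with $\ell(\Gamma|_{[0,1]})\le\oF(k)$. The opposite inequality follows by applying \eqref{coarse} over many periods.
\end{proof}

\begin{proof}[Proof of Lemma \ref{taut}]
Let $(z_j)$ minimize the convex function $\sum_j\oF(z_j-z_{j-1})$ under the constraints $|z_j-y_j|\le R$. The optimality conditions give subgradients $p^j\in\partial\oF(z_j-z_{j-1})$ such that, for $0<j<N$, the vector $p^{j+1}-p^j$ lies in the normal cone at $z_j$ of the disc of radius $R$ about $y_j$. Thus $p^j\in B$ and $p^j\cdot(z_j-z_{j-1})=\oF(z_j-z_{j-1})$. With $f_j=z_j-y_j$ we also have
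\[
(p^{j+1}-p^j)\cdot f_j=R|p^{j+1}-p^j|.
\]
Summation by parts gives
\[
\sum_{j=a+1}^bp^j\cdot(f_j-f_{j-1})=p^b\cdot f_b-p^{a+1}\cdot f_a-R\sum_{j=a+1}^{b-1}|p^{j+1}-p^j|.
\]
The two boundary terms are each at most $\Lambda R$ in absolute value, and \eqref{gain} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{delay}]
Let $m(t)=\ell(\zeta|_{[0,t]})$ and $\tilde m(t)=\min_{0\le s\le t}\{m(s)+t-s\}$. The function $\tilde m$ is nondecreasing and $1$-Lipschitz, and $m-K\le\tilde m\le m$. Let $\tilde\zeta(t)$ be the point of $\zeta$ reached at length $\tilde m(t)$. Then $\tilde\zeta$ has speed at most one and $d(\tilde\zeta(t),\zeta(t))\le K$. The distance bound follows from \eqref{coarse}. The proof for $\oF$ is the same.
\end{proof}

\end{document}
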